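# A short proof of the entropy form of the dilation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuji proved that the dilation inequality for symmetric convex sets is equivalent to an entropy inequality for even quasi-convex functions. We prove this equivalence in under a page, with the same constant, using only Jensen's inequality, Fubini's theorem and the basic convergence theorems. The proof removes a moment assumption and gives a version for discontinuous functions. We also derive Tsuji's special cases for convex and for locally Lipschitz functions. The second needs a boundary condition when the domain is not the whole space, as we show by a counterexample.

## 1. Setting and results

Let $\Omega\subset\mathbb R^n$ be a nonempty open convex set with $\Omega=-\Omega$, and let $\mu$ be a Borel probability measure on $\mathbb R^n$ with $\mu(\Omega)=1$. Let $\mathcal K$ be the family of nonempty open convex symmetric subsets of $\Omega$. For $0<\varepsilon<1$ and $K\in\mathcal K$, put
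$$
\rho_\varepsilon=\frac{1-\varepsilon}{1+\varepsilon},\qquad K_\varepsilon=\rho_\varepsilon^{-1}K,\qquad
\mu^*(K)=\liminf_{\varepsilon\downarrow0}\frac{\mu(K_\varepsilon\setminus K)}{\varepsilon}.
$$
We have $1-\rho_\varepsilon<2\varepsilon<\log(1/\rho_\varepsilon)$, and these three quantities are asymptotically equal as $\varepsilon\downarrow0$.

Write $\eta(a)=-a\log a$, with $\eta(0)=0$. The *dilation inequality* with constant $\kappa>0$ is
$$
\mu^*(K)\ge\kappa\,\eta\big(1-\mu(K)\big)\qquad\text{for all }K\in\mathcal K. \tag{D}
$$
Allowing sets $K\not\subset\Omega$ gives the same condition, as one sees by intersecting with $\Omega$.

Call $f:\Omega\to[0,\infty)$ *admissible* if it is $\mu$-integrable and each set $\{f<t\}$ is empty or belongs to $\mathcal K$. Equivalently, $f$ is integrable, even, quasi-convex and upper semicontinuous. Such a function is nondecreasing along rays from the origin. Define
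$$
\operatorname{Ent}_\mu(f)=\int f\log f\,d\mu+\eta\Big(\int f\,d\mu\Big),
$$
$$
D_\varepsilon f(x)=\frac{f(x)-f(\rho_\varepsilon x)}{\varepsilon}\ge0,\qquad
\Phi_f=\limsup_{\varepsilon\downarrow0}D_\varepsilon f .
$$
For continuous $f$, the upper limit can be taken along the rationals, so $\Phi_f$ is Borel. Wherever $f$ is differentiable, $\Phi_f(x)=2\langle x,\nabla f(x)\rangle$.

Tsuji's class $\mathrm{QC}^1$ consists of the continuous admissible $f$ for which a single function in $L^1(\mu)$ dominates $D_\varepsilon f$ for all small $\varepsilon$.

**Theorem 1.** *For every $\kappa>0$, the following are equivalent.*

*(i) The measure $\mu$ satisfies* (D).

*(ii) For every admissible $f$,*
$$\kappa\operatorname{Ent}_\mu(f)\le\liminf_{\varepsilon\downarrow0}\int D_\varepsilon f\,d\mu .$$

*(iii) For every $f\in\mathrm{QC}^1$,*
$$\kappa\operatorname{Ent}_\mu(f)\le\int\Phi_f\,d\mu .$$

### Previous work

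Dilation inequalities go back to Borell [2]. Every log-concave probability measure satisfies (D) with $\kappa=1$, by Lovász–Simonovits [3] and Nazarov–Sodin–Volberg [5].

The equivalence of (i) and (iii) is the main result of Tsuji [7]. His Theorem 2.4 is (i)⇒(iii). His Theorem 4.1 is (iii)⇒(i), under the extra assumption $\int|x|\,d\mu<\infty$. His Theorem 1.2 states special cases for convex and for locally Lipschitz functions. All statement numbers and comments here refer to the arXiv version of May 2023.

The forward proof in [7] adapts that of [6, Theorem 5.3]. It combines a co-area inequality with the variational formula for entropy over bounded continuous test functions. I know of no other proof of the equivalence. A related elementary entropy bound for monotone functions of one variable is due to Nayar and Tkocz [4, Lemma 1].

### What is new

We keep two standard ideas that are also used in [7]: integrating over levels with Fatou's lemma, as in Bobkov–Houdré [1], and testing on approximate indicators. The simplifications are as follows.

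- **Forward implication.** One application of Jensen's inequality turns (D) into inequality (1) below, whose integral over the levels is the theorem. This eliminates entropy duality, its extension to discontinuous densities, and the exchange of a supremum with an integral. Continuity of $f$ plays no role, which gives (ii).
- **Converse.** We use a test function that is piecewise linear in the *logarithm* of the gauge. Dilations then act as translations, and one Lipschitz bound replaces the case analysis in [7]. Neither the moment assumption nor lower semicontinuity of entropy is needed.
- **Convex functions.** This case follows from (ii) in one line. The identification of $\Phi_f$ by compactness of subgradients [7, Proposition 2.2] is not needed.

Section 2 is the entire proof of Theorem 1, and it uses none of the cited results. Section 3 treats the special cases. Section 4 shows that the locally Lipschitz case, [7, Theorem 1.2(2)], is false as printed for general $\Omega$ and $\mu$. That is why Section 3 proves it under a boundary condition. The main equivalence is unaffected.

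## 2. Proof of Theorem 1

**(i)⇒(ii).** The case $\int f\,d\mu=0$ is trivial, so by homogeneity assume $\int f\,d\mu=1$. Fix $t>0$ and let $a=\mu\{f\ge t\}$. Jensen's inequality on $\{f\ge t\}$ gives
$$
\int_{\{f\ge t\}}\log f\,d\mu\le a\log\Big(\frac1a\int_{\{f\ge t\}}f\,d\mu\Big)\le\eta(a).
$$
(If $a=0$, both ends vanish.) Let $K=\{f<t\}$. A point $x\in\Omega$ lies in $K_\varepsilon\setminus K$ exactly when $f(\rho_\varepsilon x)<t\le f(x)$. Hence (D), which is trivial for $K=\emptyset$, gives
$$
\kappa\int_{\{f\ge t\}}\log f\,d\mu\ \le\ \liminf_{\varepsilon\downarrow0}\frac1\varepsilon\,\mu\{x: f(\rho_\varepsilon x)<t\le f(x)\}. \tag{1}
$$
Integrate over $t\in(0,\infty)$. The left side becomes $\kappa\int f\log f\,d\mu=\kappa\operatorname{Ent}_\mu(f)$. Fubini's theorem applies because the negative part of $f\log f$ is at most $1/e$. For fixed $\varepsilon$, the expression on the right integrates to $\int D_\varepsilon f\,d\mu$. Fatou's lemma, along any sequence $\varepsilon\downarrow0$, gives (ii).

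**(ii)⇒(iii).** For $f\in\mathrm{QC}^1$, the functions $D_\varepsilon f$ are dominated. Apply the reverse Fatou lemma.

**(iii)⇒(i).** Fix $K\in\mathcal K$ and let $\|\cdot\|$ be its gauge. Thus $K=\{\|x\|<1\}$ and $K_\varepsilon=\{\|x\|<1/\rho_\varepsilon\}$. We may assume $\mu\{\|x\|=1\}=0$, since otherwise $\mu^*(K)=\infty$. Put
$$
u_\varepsilon(x)=\min\Big\{1,\ \frac{\log_+\|x\|}{2\varepsilon}\Big\}.
$$
This function is continuous and admissible. It is a $\frac1{2\varepsilon}$-Lipschitz function of $\log\|x\|$, so
$$
D_\tau u_\varepsilon\le\frac{\log(1/\rho_\tau)}{2\varepsilon\tau}\longrightarrow\frac1\varepsilon\qquad(\tau\downarrow0).
$$
Therefore $u_\varepsilon\in\mathrm{QC}^1$ and $\Phi_{u_\varepsilon}\le1/\varepsilon$. Since $e^{2\varepsilon}<1/\rho_\varepsilon$, the function $u_\varepsilon$ is constant near each point outside $K_\varepsilon\setminus K$, so $\Phi_{u_\varepsilon}$ vanishes there. Now (iii) gives
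$$
\kappa\operatorname{Ent}_\mu(u_\varepsilon)\le\frac{\mu(K_\varepsilon\setminus K)}{\varepsilon}.
$$
As $\varepsilon\downarrow0$, we have $u_\varepsilon\to\mathbf 1_{\Omega\setminus K}$ boundedly and $\mu$-almost everywhere. So the left side tends to $\kappa\,\eta(1-\mu(K))$, which proves (D). ∎

## 3. Convex and locally Lipschitz functions

As in [7], write $\partial f$ for the subdifferential and
$$|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}.$$

**Corollary 2** ([7, Theorem 1.2(1)]). *Assume* (D). *If $f:\Omega\to[0,\infty)$ is even, convex and integrable, then*
$$
\operatorname{Ent}_\mu(f)\le\frac2\kappa\int\inf_{y\in\partial f(x)}\langle x,y\rangle\,d\mu(x).
$$

The integrand is lower semicontinuous, hence Borel, because $\partial f$ is locally bounded and has closed graph.

*Proof.* For $y\in\partial f(x)$ we have $0\le f(x)-f(\rho_\varepsilon x)\le(1-\rho_\varepsilon)\langle x,y\rangle\le2\varepsilon\langle x,y\rangle$. Apply (ii). ∎

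**Corollary 3** (corrected form of [7, Theorem 1.2(2)]). *Assume* (D). *Let $f$ be continuous, admissible, and locally Lipschitz on $U=\{f>f(0)\}$. Suppose that at least one of the following holds:*

*(a) $f\in\mathrm{QC}^1$;*

*(b) $\Omega=\mathbb R^n$, or more generally $\max\{f,t\}$ is Lipschitz on bounded subsets of $\Omega$ for each $t>f(0)$;*

*(c) $\mu$ has a density that is bounded on bounded sets.*

*Then*
$$
\operatorname{Ent}_\mu(f)\le\frac1\kappa\int\Phi_f\,d\mu\le\frac2\kappa\int_U|x|\,|\nabla f|(x)\,d\mu(x). \tag{2}
$$
*For $f\in C^1(\Omega)$, the middle term equals $\frac2\kappa\int\langle x,\nabla f(x)\rangle\,d\mu(x)$.*

*Proof.* The second inequality holds because $\Phi_f=0$ off $U$ and $\Phi_f\le2|x||\nabla f|$ on $U$. In case (a), the first inequality is (iii).

For the other cases, take $m,\delta>0$ and set
$$
h(x)=f(0)+\delta\log(e+|x|),\qquad g=\min\{m,\max\{f,h\}\}.
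$$
Replacing $f$ by $\max\{f,f(0)+\delta\}$ in the last formula does not change $g$. So $g$ is admissible and locally Lipschitz on $\Omega$. It equals $m$ for $|x|\ge R$, for some $R$. Hence $D_\varepsilon g(x)=0$ when $|x|\ge3R$ and $\varepsilon\le1/2$. Also $D_\varepsilon g\le D_\varepsilon f+D_\varepsilon h$, which gives $\Phi_g\le\Phi_f+2\delta$.

It suffices to prove $\kappa\operatorname{Ent}_\mu(g)\le\int\Phi_g\,d\mu$. We can then let $\delta\downarrow0$ by bounded convergence, and $m\uparrow\infty$ by monotone convergence.

In case (b), $g$ has a Lipschitz constant $L$ on $\Omega\cap\{|x|\le3R\}$. So $D_\varepsilon g\le6LR$ for $\varepsilon\le1/2$, and (iii) applies.

In case (c), extend $\Phi_g$ by zero outside $\Omega$. Along each ray in $\Omega$ we have $\Phi_g(sx)=2s\frac{d}{ds}g(sx)$ for almost every $s$. Polar coordinates give $\int\Phi_g\,dx\le2mR^n|S^{n-1}|<\infty$. Moreover,
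$$
D_\varepsilon g(x)=\frac1{2\varepsilon}\int_{\rho_\varepsilon}^1\Phi_g(sx)\,\frac{ds}s\qquad(x\in\Omega).
$$
Dilations act continuously on $L^1(\mathbb R^n)$, so $D_\varepsilon g\to\Phi_g$ in $L^1(\Omega,dx)$. The density is bounded on $\{|x|\le3R\}$, so the convergence also holds in $L^1(\mu)$. Apply (ii). ∎

**Remark.** The proof in [7] exhausts $\Omega$ by relatively compact sets $\Omega_k\in\mathcal K$ and uses (D) for the normalized restrictions $\mu_k$. Whenever these do satisfy (D), inequality (2) follows by applying case (b) on $\Omega_k$ and letting $k\to\infty$. This covers, for example, every log-concave $\mu$ with $\kappa=1$. So we recover every case in which that argument is valid.

In general, however, (D) does not pass to $\mu_k$. The identity $\mu_k^*(K)=\mu^*(K)/\mu(\Omega_k)$ used in [7] can fail when $\overline K$ meets $\partial\Omega_k$.

## 4. The extra condition in Corollary 3 cannot be dropped

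This section is not used in the proofs above.

**Proposition 4.** *Let $\Omega=\{(x,y)\in\mathbb R^2:|x|+|y|<1\}$. There are $\kappa>0$, a probability measure $\mu$ of full support on $\Omega$ satisfying* (D), *and an even quasi-convex $C^\infty$ function $f:\Omega\to[0,1]$ such that*
$$
\operatorname{Ent}_\mu(f)>\frac2\kappa\int|z|\,|\nabla f(z)|\,d\mu(z).
$$

*Proof.* Let $e_1,e_2$ be the standard basis and $p=(\frac13,\frac13)$. Put
$$
\Gamma_0=\partial(\tfrac18\Omega)\cup[\tfrac18e_2,e_1],\qquad \Gamma_1=[e_1,p]\cup[p,e_2].
$$
Then $\Gamma=\Gamma_0\cup\Gamma_1$ is a connected union of seven segments, none on a line through the origin. It lies in $\Omega\cup\{e_1,e_2\}$. Let $\ell$ be its length, $\nu$ its normalized length measure, and $\lambda$ normalized area on $\Omega$. Define
$$
\mu_\delta=(1-\delta)\nu+\delta\lambda,\qquad0<\delta\le\tfrac12 .
$$

*Step 1: the dilation inequality.* We find $\kappa>0$, independent of $\delta$, such that
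$$
\mu_\delta^*(K)\ge\kappa\,\mu_\delta(K)\qquad\text{for all }K\in\mathcal K,\ K\ne\Omega. \tag{3}
$$
This implies (D), because $\eta(1-a)\le a$ and (D) is trivial for $K=\Omega$.

If $K$ misses $\Gamma$, then $K\subset\frac18\Omega$. Scaling of area gives $\mu_\delta^*(K)\ge4\delta\lambda(K)=4\mu_\delta(K)$.

Now suppose $K$ meets $\Gamma$. Let $r$ be the radius of the largest open disc centred at $0$ in $K$. By convexity and symmetry, $K$ lies in a strip $\{|\langle u,\cdot\rangle|<r\}$ with $|u|=1$.

Such a strip has $\mu_\delta$-measure at most $Cr$, with $C$ absolute. This is clear for $\lambda$. Each segment $[v,w]$ of $\Gamma$ has linearly independent endpoints, so there is $c>0$ with
$$\max\{|\langle u,v\rangle|,|\langle u,w\rangle|\}\ge2c\qquad\text{for all unit }u.$$
If $r\le c$ and the strip meets the segment, then $\langle u,\cdot\rangle$ varies by at least $c$ along it. The strip therefore contains at most a fraction $2r/c$ of the segment. For $r>c$ the same bound is trivial. Hence $\mu_\delta(K)\le Cr$.

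Since $K\ne\Omega$, one of $e_1,e_2$ lies outside $\overline K$, and so outside $K_\varepsilon$ for small $\varepsilon$. The set $K_\varepsilon\supset K+2\varepsilon K$ contains the $2\varepsilon r$-neighbourhood of $K$. A simple path in $\Gamma$ from $K$ to that vertex thus has length at least $2\varepsilon r$ inside $K_\varepsilon\setminus K$. It follows that
$$
\mu_\delta^*(K)\ge\frac{2(1-\delta)r}{\ell}\ge\frac{\mu_\delta(K)}{C\ell}.
$$
This proves (3) with $\kappa=\min\{4,1/(C\ell)\}$.

*Step 2: the function.* Let $q(x,y)=|y|/(1-x^2)$. For $t>0$, the set $\{q<t\}=\Omega\cap\{|y|+tx^2<t\}$ is convex. Choose a smooth nondecreasing $\phi$ with $\phi=0$ on $[0,\frac18]$ and $\phi=1$ on $[\frac14,\infty)$, and put $f=\phi\circ q$. Then $f$ is even and quasi-convex. It is smooth on $\Omega$ because it vanishes near $\{y=0\}$.

On $\Gamma_0\cap\Omega$ we have $|y|\le(1-|x|)/8$, so $q\le\frac18$. On $\Gamma_1\cap\Omega$ we have $|y|\ge(1-|x|)/2$, so $q\ge\frac14$. Thus $f=\mathbf 1_{\Gamma_1}$ and $\nabla f=0$ hold $\nu$-almost everywhere.

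Moreover $|\nabla f|\le C'/(1-|x|)$ on $\Omega$. This bound is $\lambda$-integrable, since the vertical section of $\Omega$ at $x$ has length $2(1-|x|)$. As $\delta\downarrow0$, we therefore have
$$
\int|z|\,|\nabla f(z)|\,d\mu_\delta(z)=O(\delta),\qquad
\operatorname{Ent}_{\mu_\delta}(f)\longrightarrow\eta\big(\nu(\Gamma_1)\big)>0 .
$$
Take $\mu=\mu_\delta$ with $\delta$ small. ∎
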